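% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification\magstep1
\NoBlackBoxes

\def\AN{\operatorname{AN-asdim}}
\def\diam{\operatorname{diam}}
\def\mesh{\operatorname{mesh}}
\def\mult{\operatorname{mult}}
\def\R{\text{\bf R}}
\def\e{\epsilon}
\def\mk{\vskip .1in}
\def\norm#1{\| #1 \|}

\topmatter
\title
On the dimension of the sublinear Higson corona
\endtitle
\abstract
We give a short, elementary proof of the theorem of Dranishnikov and Smith that
$\dim\nu_LX=\AN X$ for an unbounded, connected, cocompact proper metric space
$X$ of finite asymptotic Assouad-Nagata dimension. Here $\nu_LX$ is the
sublinear Higson corona. The proof works with colorings of $X$ and needs no
nerves, no Lipschitz extensions and no gluing of covers.

The same argument shows that their formula $\AN(X\times\R)=\AN X+1$ holds for
every nonempty metric space.
\endabstract
\endtopmatter

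\document

\head \S1 Introduction \endhead

The Assouad-Nagata dimension [As], [LSch] is defined by covers whose mesh is
linear in the Lebesgue number. Its large scale version $\AN$ is a
quasi-isometry invariant. For Gromov's asymptotic dimension it was shown in
[DKU] and [Dr1] that, when finite, it equals the covering dimension of the
Higson corona. Dranishnikov and Smith [DS] found the linear counterpart. They
introduced the sublinear Higson corona $\nu_LX$, proved that
$\dim\nu_LX\le\AN X$ for all proper metric spaces, and obtained the equality
$$\dim\nu_LX=\AN X$$
when $X$ is connected and cocompact and $\AN X<\infty$. (Here $X$ must be
unbounded, since otherwise the corona is empty.) Their lower bound on
$\dim\nu_LX$ uses maps to nerves, a dense algebra of functions with decaying
Lipschitz constants, and relative approximation of maps to spheres. Their upper
bound glues infinitely many covers inductively. A second proof, which also
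applies to $M$-connected spaces, was given by Cencelj, Dydak, Smrekar and
Vavpeti\v c [CDSV]. It first characterizes $\dim\nu_LX$ by extensions of
norm-preserving Lipschitz maps and then returns to nerves.

In this paper we prove both inequalities, for $M$-connected spaces, without any
of these tools. The lower bound rests on one observation. Modify a coloring by
letting each point take the color of a nearby point. If a small set then
carries the largest possible number of colors, all its points originally saw
the same colors around them. So we may partition the space according to the
colors seen and modify the parts independently; no compatibility has to be
checked (Lemma 3.1). For the upper bound we split the corona into two closed
sets, coming from the even and the odd dyadic annuli, and there is nothing to
glue. The proof occupies \S2 and \S3 and quotes only the textbook facts recalled
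below. In \S4 we deduce the formula $\AN(X\times\R)=\AN X+1$, proved in [DS] for
connected cocompact proper spaces, with no hypothesis on $X$.

Several ideas come from earlier work. The plan of the lower bound is that of
[DS]: find bounded obstructions to lowering the dimension, and move them by
isometries to distances comparable with their size. Lemma 2.2 is a form of
[DS, Lemma 2.3], and Lemma 4.1 uses the embedding of [DS, Lemma 4.2].
Alternating annuli appear in [CDSV] and [DM], where they serve to paste
extensions of maps. For the ordinary Higson corona, Brodskiy and Dydak [BrD]
argue directly with covers, sort points by the members of a cover near them, and
use Sperner's lemma as an obstruction. A small scale ancestor of all these
results is Isbell's theorem that the two uniform covering dimensions agree when
the larger is finite [Is, Chapter V].

\mk

{\bf Covering dimension.} The {\it multiplicity} of an indexed family of sets is
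the largest number of its members with a common point. A {\it shrinking} of a
cover $\{O_j\}$ is a cover $\{F_j\}$ with $F_j\subset O_j$. The following facts
are standard [En, Chapter 7].

\proclaim{Proposition 1.1} Let $K$ be a compact Hausdorff space.
\roster
\item $\dim K\le n$ if and only if every finite open cover has an open shrinking
of multiplicity $\le n+1$. The same is true with closed shrinkings. Passing to a
closed subspace does not raise $\dim$.
\item If $K$ is the union of two closed sets of dimension $\le n$, then
$\dim K\le n$.
\item If closed sets $F_0,\dots,F_n$ have no common point and lie in open sets
$O_0,\dots,O_n$ respectively, then they have closed neighborhoods
$G_i\subset O_i$ with no common point.
\endroster
\endproclaim

Parts (2) and (3) are immediate. For (2), let $F$ be one of the two sets, take a
relatively open shrinking $\{V_j\}$ of $\{O_j\cap F\}$ of multiplicity
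$\le n+1$, and replace $O_j$ by $V_j\cup(O_j\setminus F)$. Then repeat with the
other set. Part (3) follows from compactness, since a closed set is the
intersection of its closed neighborhoods.

\mk

{\bf Colorings.} We write $B_r(x)$ for the closed ball of radius $r$ about $x$.

DEFINITION. A metric space $X$ has $\AN X\le n$ if there is a constant $C$ such
that, for all large $r$, it has a cover of mesh $\le Cr$, multiplicity $\le n+1$
and Lebesgue number $>r$.

A {\it coloring} of $X$ is an arbitrary map $f$ from $X$ to a set. Its fibers
are the {\it color classes}, and $\mesh f$ is the supremum of their diameters.
As in [LSch], $\mult_rf$ denotes the largest number of colors that occur on a
set of diameter $\le r$.

\proclaim{Proposition 1.2} $\AN X\le n$ if and only if there is a constant $C$
such that, for all large $r$, $X$ has a coloring $f$ with $\mesh f\le Cr$ and
$\mult_rf\le n+1$.
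\endproclaim

\demo{Proof} Given a cover, color $x$ by a member containing $B_r(x)$. Every
color occurring on a set of diameter $\le r$ is then a member containing that
set. Given a coloring, the open $r/2$-neighborhoods of the color classes form a
cover of mesh $\le(C+1)r$, multiplicity $\le n+1$ and Lebesgue number
$\ge r/2$.\qed
\enddemo

\head \S2 The sublinear corona \endhead

Let $X$ be a proper metric space with base point $x_0$. We put
$\norm x=1+d(x,x_0)$; the added constant only avoids division by zero.

DEFINITION [DS]. A set $E\subset X\times X$ is {\it controlled} if the points
related by $E\cup E^{-1}$ to any bounded set form a bounded set, and
$$\frac{\sup\{d(x,y):(x,y)\in E\cup E^{-1}\}}{\norm x}\to0
\quad\text{as }\norm x\to\infty,$$
where $\sup\varnothing=0$. A bounded continuous function $\phi$ on $X$ is a
{\it Higson function} if, for each controlled $E$, $\phi(x)-\phi(y)\to0$ as
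$(x,y)\in E$ tends to infinity in $X\times X$. The compactification of $X$ to
which exactly the Higson functions extend continuously is $h_LX$ (see [Ro]), and
$\nu_LX=h_LX\setminus X$.

For $A\subset X$ we write $\bar A$ for the closure in $h_LX$, and
$A'=\bar A\cap\nu_LX$. Call a sequence of sets $S_k\subset X$ {\it thin} if
$$\norm{x_k}\to\infty\quad\text{and}\quad\diam S_k/\norm{x_k}\to0$$
for some, and hence every, choice of points $x_k\in S_k$.

\proclaim{Proposition 2.1} A bounded continuous function $\phi$ on $X$ is a
Higson function if and only if $\phi(x_k)-\phi(y_k)\to0$ whenever the sequence of
sets $\{x_k,y_k\}$ is thin.
\endproclaim

\demo{Proof} If pairs $(x_k,y_k)$ from a controlled set tend to infinity, then
both entries do, and the sets $\{x_k,y_k\}$ form a thin sequence. Conversely, the
pairs of a thin sequence form a controlled set: each bounded set meets only
finitely many terms, and $d(x_k,y_k)$ is $o(\norm{x_k})$ and
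$o(\norm{y_k})$.\qed
\enddemo

For nonempty $A\subset X$ let $\rho_A(x)=d(x,A)/\norm x$. This function is
bounded, and
$$|\rho_A(x)-\rho_A(y)|\le(1+\rho_A(y))\,d(x,y)/\norm x.$$
So $\rho_A$ extends continuously to $h_LX$. The extension, also denoted $\rho_A$,
vanishes on $\bar A$.

\proclaim{Lemma 2.2} Let $A_1,\dots,A_m\subset X$. Then
$A_1'\cap\dots\cap A_m'\ne\varnothing$ if and only if there is a thin sequence
each of whose terms meets every $A_i$.
\endproclaim

\demo{Proof} Given such a sequence $S_k$, pick $a^i_k\in S_k\cap A_i$. Along a
fixed nonprincipal ultrafilter, $a^i_k$ converges to a point of $A_i'$. By
Proposition 2.1 no continuous function on $h_LX$ separates these $m$ limits, so
they coincide.

Conversely, let $\xi$ lie in every $A_i'$. All the functions $\rho_{A_i}$ vanish
at $\xi$, so there are $x_k\in X$ with $\norm{x_k}>k$ and $\rho_{A_i}(x_k)<1/k$
for all $i$. Take $S_k=B_{\norm{x_k}/k}(x_k)$.\qed
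\enddemo

\head \S3 The formula $\dim\nu_LX=\AN X$ \endhead

{\bf Sperner colorings.} An {\it $r$-shift} of a metric space $P$ is a map
$p:P\to P$, not necessarily continuous, that moves each point by at most $r$.

DEFINITION. A coloring $f:P\to\{0,\dots,n\}$ is {\it $(r,\e)$-Sperner} if, for
every $r$-shift $p$ of $P$, the coloring $f\circ p$ takes all $n+1$ values on
some set of diameter $\le\e r$.

The name comes from the example of a large $n$-simplex colored by the nearest
vertex. Sperner's lemma itself will not be needed.

\proclaim{Lemma 3.1} Let $X$ be a nonempty metric space with $\AN X=n<\infty$.
There is a constant $C$ such that, for every $\e\in(0,1]$, there are arbitrarily
large $r$ for which some $P\subset X$ of diameter $\le Cr$ has an
$(r,\e)$-Sperner coloring $P\to\{0,\dots,n\}$.
\endproclaim

\demo{Proof} Apply Proposition 1.2 at scale $4r$. It gives a constant $c$ and,
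for every large $r$, a coloring $f$ of $X$ with $\mesh f\le cr$ such that each
set
$$\sigma(x)=f(B_{2r}(x))$$
has at most $n+1$ elements. Put $C=c+2$. Partition $X$ into {\it cells}, the sets
on which $\sigma$ is constant. If $x$ and $y$ lie in the same cell, then
$f(y)\in\sigma(x)$. Hence a cell has diameter $\le Cr$ and carries at most $n+1$
colors.

Suppose that the conclusion fails for some $\e$. Then, for every large $r$, each
cell has an $r$-shift after which at most $n$ colors occur on any of its subsets
of diameter $\le\e r$. Together these shifts form an $r$-shift $p$ of $X$. The
coloring $g=f\circ p$ has mesh $\le Cr$.

Let $S\subset X$ have diameter $\le\e r$. For every $x\in S$ we have
$p(S)\subset B_{2r}(x)$, so $g(S)\subset\sigma(x)$. If $g(S)$ had more than $n$
elements, we would get $\sigma(x)=g(S)$ for every $x\in S$. Then $S$ would lie in
a single cell, contrary to the choice of $p$. Thus $\mult_{\e r}g\le n$. For $n=0$
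this is absurd, and for $n>0$ Proposition 1.2 gives the contradiction
$\AN X\le n-1$.\qed
\enddemo

\mk

{\bf The lower bound on $\dim\nu_LX$.}

\proclaim{Lemma 3.2} Let $X$ be a proper metric space. Suppose that subsets
$P_1,P_2,\dots$ have $(r_k,1/k)$-Sperner colorings $f_k:P_k\to\{0,\dots,n\}$, and
that for some constant $D$
$$2r_k\le\norm x\le Dr_k\le r_{k+1}\quad\text{for all $k$ and all }x\in P_k.$$
Then $\dim\nu_LX\ge n$.
\endproclaim

\demo{Proof} The inequalities imply that $r_k\to\infty$ and that
$d(P_k,P_l)\ge r_k$ for $l\ne k$. Put
$$P=\bigcup_kP_k,\qquad A_i=\bigcup_kf_k^{-1}(i),\qquad
O_i=\{\xi\in h_LX:\rho_{A_i}(\xi)<1/D\}.$$
The open sets $O_0,\dots,O_n$ cover $P'$, because $\bar A_i\subset O_i$.

Suppose that $\dim\nu_LX<n$. By Proposition 1.1(1) and (3), there are closed sets
$G_i\subset O_i$ in $h_LX$ which have no common point and whose interiors cover
$P'$. The part of $\bar P$ outside these interiors is a compact subset of $X$. So
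the $G_i$ cover $P_k$ for all large $k$.

Fix such a $k$. For $x\in P_k$ choose $i$ with $x\in G_i$. Then
$d(x,A_i)<\norm x/D\le r_k$, so we can pick $p(x)\in A_i$ with $d(x,p(x))<r_k$.
This point must lie in $P_k$. Thus $p$ is an $r_k$-shift of $P_k$, and
$f_k(p(x))=i$ implies $x\in G_i$. Since $f_k$ is Sperner, some $S_k\subset P_k$ of
diameter $\le r_k/k$ meets every $G_i$.

The sequence $S_k$ is thin. By Lemma 2.2, applied to the sets $G_i\cap X$, the
$G_i$ have a common point. This is a contradiction.\qed
\enddemo

A space is {\it cocompact} if the images of some compact set $K$ under its
isometries cover it. It is {\it $M$-connected} if any two points are joined by a
finite chain with steps of length $\le M$. Connected spaces, and finitely
generated groups with word metrics, are $1$-connected in this sense.

\proclaim{Theorem 3.3} Let $X$ be an unbounded, cocompact, $M$-connected proper
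metric space with $\AN X<\infty$. Then $\dim\nu_LX\ge\AN X$.
\endproclaim

\demo{Proof} Put $b=M+\diam K$. Every $t\ge1$ is within $M$ of the norm of some
point, and every orbit of the isometry group passes within $\diam K$ of that
point. So any point of $X$ can be moved by an isometry to have norm within $b$ of
$t$.

Take $C$ from Lemma 3.1 and put $D=2C+4$. Use that lemma with $\e=1/k$ to choose
$r_k$, $P_k$ and $f_k$ successively, with $r_1\ge\max\{1,b\}$ and
$r_{k+1}\ge Dr_k$. Move $P_k$ by an isometry so that one of its points has norm
within $b$ of $(C+3)r_k$. Then $2r_k\le\norm x\le Dr_k$ on $P_k$, and Lemma 3.2
applies.\qed
\enddemo

\mk

{\bf The upper bound on $\dim\nu_LX$.}

\proclaim{Theorem 3.4} Every proper metric space $X$ satisfies
$\dim\nu_LX\le\AN X$.
\endproclaim

\demo{Proof} Let $n=\AN X<\infty$, and take $C\ge1$ from Proposition 1.2. Put
$X_k=\{x:2^k\le\norm x<2^{k+1}\}$ for $k\ge0$. Let $Y$ be the union of the $X_k$
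with $k$ even, or of those with $k$ odd. The two sets $Y'$ cover $\nu_LX$, so by
Proposition 1.1(2) it is enough to show that $\dim Y'\le n$.

A finite open cover of $Y'$ is the trace of a finite open cover $\{O_j\}$ of
$h_LX$. Choose closed sets $G_j\subset O_j$ whose interiors cover $h_LX$. There is
$\delta>0$ such that, for all large $k$, every subset of $X_k$ of diameter
$\le\delta2^k$ lies in some $G_j$. Otherwise the terms of a thin sequence would
meet every $X\setminus G_j$, and Lemma 2.2 would give a point in none of the
interiors.

Put $\e=\delta/C$. For each large $k$ with $X_k\subset Y$, take a coloring of
$X_k$ with mesh $\le\delta2^k$ and $\mult_{\e2^k}\le n+1$. Assign each color class
to one index $j$ for which $G_j$ contains it. Let $A_j$ be the union, over all
these $k$, of the classes assigned to $j$. The $A_j$ cover $Y$ up to a bounded
set, and $A_j'\subset G_j$. So $\{A_j'\}$ is a closed shrinking of the given cover
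of $Y'$.

An annulus $X_k\subset Y$ is at distance $\ge2^{k-1}$ from the rest of $Y$. Hence a
sufficiently late term of a thin sequence, if it meets $Y$, meets just one annulus
$X_k\subset Y$ and has diameter $\le\e2^k$. It therefore meets at most $n+1$ of
the sets $A_j$. By Lemma 2.2, $\{A_j'\}$ has multiplicity $\le n+1$, and
Proposition 1.1(1) gives $\dim Y'\le n$.\qed
\enddemo

Theorems 3.3 and 3.4 together give the theorem of Dranishnikov and Smith, in the
form stated in [CDSV].

\proclaim{Corollary 3.5} Let $X$ be an unbounded cocompact proper metric space
which is connected, or merely $M$-connected. If $\AN X<\infty$, then
$\dim\nu_LX=\AN X$. This applies in particular to infinite finitely generated
groups of finite Assouad-Nagata dimension.
\endproclaim

\head \S4 Morita's formula without cocompactness \endhead

We give $X\times\R$ the maximum metric; the other usual product metrics are
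bi-Lipschitz equivalent to it. This section quotes two further results, both also
used for this application in [DS]. The first is Morita's theorem that
$\dim(K\times[0,1])=\dim K+1$ for a nonempty compact Hausdorff space $K$ [Mo]. The
second is the product inequality $\AN(X\times Y)\le\AN X+\AN Y$, valid for all
metric spaces [BDLM, Theorem 2.5].

\proclaim{Lemma 4.1} If $X$ is an unbounded proper metric space, then
$\AN(X\times\R)\ge\dim\nu_LX+1$.
\endproclaim

\demo{Proof} Let $W=\{(x,s):0\le s\le\norm x\}\subset X\times\R$, with base point
$(x_0,0)$. It is a proper space, and $\norm x\le\norm{(x,s)}\le\norm x+1$ on $W$.
By Theorem 3.4 and Morita's theorem, it suffices to embed $\nu_LX\times[0,1]$ in
$\nu_LW$.

For $t\in[0,1]$ define $j_t:X\to W$ by $j_t(x)=(x,t\norm x)$. Then
$$d(j_t(x),j_u(y))\le d(x,y)+|t-u|\,\norm x.$$
So $j_t$ preserves thin sequences. By Proposition 2.1 it pulls Higson functions
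back to Higson functions, and hence it induces a continuous map
$J_t:\nu_LX\to\nu_LW$.

If $t_k\to t$ and $\norm{x_k}\to\infty$, the sets $\{j_{t_k}(x_k),j_t(x_k)\}$ form
a thin sequence. It follows that $\phi\circ J_{t_k}\to\phi\circ J_t$ uniformly for
every continuous function $\phi$ on $h_LW$. Therefore $(\xi,t)\mapsto J_t(\xi)$ is
continuous.

For continuous $\psi$ on $h_LX$, the functions $(x,s)\mapsto\psi(x)$ and
$(x,s)\mapsto s/\norm x$ are Higson functions on $W$, again by Proposition 2.1.
Their values at $J_t(\xi)$ are $\psi(\xi)$ and $t$. So the map is injective, and by
compactness it is an embedding.\qed
\enddemo

\proclaim{Theorem 4.2} Every nonempty metric space $X$ satisfies
$$\AN(X\times\R)=\AN X+1.$$
\endproclaim

\demo{Proof} We may assume that $n=\AN X$ is finite. Let $m=\AN(X\times\R)$. Since
$\AN\R=1$, monotonicity and the product inequality give $1\le m\le n+1$.

Take $C\ge2$ from Lemma 3.1. Use that lemma with $\e=1/k$ to choose $r_k$, $P_k$ and
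$f_k$ with $r_1\ge1$ and $r_{k+1}\ge(C+1)r_k$.

We may take $P_k$ finite, by the compactness argument of de Bruijn and Erd\H os.
Indeed, as $p$ runs over the $r_k$-shifts of $P_k$, the colorings $f_k\circ p$
form the compact space $\prod_{x\in P_k}f_k(B_{r_k}(x)\cap P_k)$. Each of them takes
all values on some $(n+1)$-point set of diameter $\le r_k/k$, and the same set
serves for a neighborhood of that coloring. So finitely many such sets suffice.
The restriction of $f_k$ to their union is still $(r_k,1/k)$-Sperner, because a
shift of the union extends to $P_k$ by the identity.

Let $Z$ be the disjoint union of a base point $P_0$ and the finite sets $P_k$. Keep
the metric on each $P_k$, and put $d(x,y)=Cr_k$ when $x\in P_k$, $y\in P_l$ and
$l<k$. This is a proper metric, and $\norm x=1+Cr_k$ on $P_k$. Lemma 3.2 with
$D=C+1$ gives $\dim\nu_LZ\ge n$. By Lemma 4.1, $\AN(Z\times\R)\ge n+1$.

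It remains to check that $\AN(Z\times\R)\le m$. Let $r$ be large. Each $P_k$ with
$Cr_k>r$ is at distance $>r$ from the rest of $Z$. Color $P_k\times\R$ as a subset
of $X\times\R$, using Proposition 1.2 at scale $r$ and a separate set of colors for
each $k$. The remaining points of $Z$ form a set $Q$ of diameter $\le r$. With new
colors, color $(z,s)\in Q\times\R$ by $\lfloor s/r\rfloor$. The resulting coloring
has mesh bounded by a constant multiple of $r$, and
$\mult_r\le\max\{m+1,2\}=m+1$.\qed
\enddemo

REMARK. The corresponding formula for Gromov's asymptotic dimension is false
[Dr2]. Theorem 4.2 also depends on the standard metric of $\R$: Sawicki [Sa] showed
that the formula can fail when this metric is replaced by a coarsely equivalent
one.

\Refs
\widestnumber\key{BDLM}

\ref\key As \by P. Assouad \paper Sur la distance de Nagata
\jour C. R. Acad. Sci. Paris S\'er. I Math. \vol 294 \yr 1982 \pages 31--34
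\endref

\ref\key BrD \by N. Brodskiy and J. Dydak
\paper Coarse dimensions and partitions of unity
\paperinfo arXiv:math/0506547 \endref

\ref\key BDLM \by N. Brodskiy, J. Dydak, M. Levin and A. Mitra
\paper Hurewicz theorem for Assouad-Nagata dimension
\paperinfo arXiv:math/0605416 \endref

\ref\key CDSV \by M. Cencelj, J. Dydak, J. Smrekar and A. Vavpeti\v c
\paper Sublinear Higson corona and Lipschitz extensions
\paperinfo arXiv:math/0608686 \endref

\ref\key Dr1 \by A. N. Dranishnikov \paper Asymptotic topology
\jour Russian Math. Surveys \vol 55 \yr 2000 \pages 1085--1129 \endref

\ref\key Dr2 \by A. N. Dranishnikov
\paper Cohomological approach to asymptotic dimension
\jour Geom. Dedicata \vol 141 \yr 2009 \pages 59--86 \endref

\ref\key DKU \by A. N. Dranishnikov, J. Keesling and V. V. Uspenskij
\paper On the Higson corona of uniformly contractible spaces
\jour Topology \vol 37 \yr 1998 \pages 791--803 \endref

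\ref\key DS \by A. N. Dranishnikov and J. Smith
\paper On asymptotic Assouad-Nagata dimension
\jour Topology Appl. \vol 154 \yr 2007 \pages 934--952 \endref

\ref\key DM \by J. Dydak and A. J. Mitra \paper Large scale absolute extensors
\paperinfo arXiv:1304.5987 \endref

\ref\key En \by R. Engelking \book General Topology \publ Heldermann
\publaddr Berlin \yr 1989 \endref

\ref\key Is \by J. R. Isbell \book Uniform Spaces \publ Amer. Math. Soc.
\yr 1964 \endref

\ref\key LSch \by U. Lang and T. Schlichenmaier
\paper Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions
\jour Int. Math. Res. Not. \yr 2005 \pages 3625--3655 \endref

\ref\key Mo \by K. Morita \paper On the dimension of product spaces
\jour Amer. J. Math. \vol 75 \yr 1953 \pages 205--223 \endref

\ref\key Ro \by J. Roe \book Lectures on Coarse Geometry
\publ Amer. Math. Soc. \yr 2003 \endref

\ref\key Sa \by D. Sawicki
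\paper Remarks on coarse triviality of asymptotic Assouad-Nagata dimension
\paperinfo arXiv:1309.2775 \endref

\endRefs
\enddocument
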